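\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\En}{\mathcal E}

\title[Pull-back solutions in any dimension]{Pull-back solutions of the isomonodromy equations in any dimension, and the constant $5/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kitaev's method produces algebraic isomonodromic deformations by pulling back a fixed connection. Diarra showed that when this connection lives on a curve, a complete non-elementary deformation has genus $0$ and at most $6$ poles. We treat flat connections of any rank on varieties of any dimension $d$, and prove that the genus $g$ and the number $n$ of essential poles satisfy $n+6g\le 6d$. Equality occurs for every $d$. The bound comes from a general positivity theorem. If the complement of a simple normal crossing divisor $\sum D_i$ in a projective manifold $X$ carries a big local system with semisimple monodromy group and local orders $m_i$, then $K_X+\sum(1-1/\min(m_i,6))D_i$ is pseudo-effective, and it becomes big when $6$ is replaced by $7$. These constants are optimal in every dimension. The main step is a theorem of Zariski--Nori type on fundamental groups of log Fano varieties.
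\end{abstract}
\maketitle

\section{Introduction}

Consider a Fuchsian system of rank $r$ with $n$ poles on $\PP^1$,
$$\frac{dY}{dx}=\sum_{i=1}^n\frac{A_i}{x-t_i}\,Y,\qquad \sum_{i=1}^n A_i=0 .$$
Its monodromy stays constant as the poles move when the residues solve the Schlesinger equations
$$dA_i=\sum_{j\ne i}[A_j,A_i]\,d\log(t_i-t_j).$$
For $r=2$ one gets the Garnier systems, and Painlev\'e VI if moreover $n=4$. Under mild assumptions, algebraic solutions correspond to finite orbits of the braid group on the character variety \cite{Cou}. In rank two these orbits have been determined by Lisovyy and Tykhyy \cite{LT}, Lam, Landesman and Litt \cite{LLL}, and Bronstein and Maret \cite{BM}. In higher rank the problem is largely open. See \cite{BLM} for the fixed points in $\mathrm{PU}(2,1)$, and \cite{LL} for curves whose genus is large compared with the rank.

A basic source of algebraic solutions is the method of Doran \cite{Do} and Kitaev \cite{Ki}: pull back a fixed flat connection on a variety $U$ by an algebraic family of maps $\phi_t$ from punctured curves $C_t$ to $U$. The solution is \emph{complete} if the curve and its poles are in general position, and \emph{non-elementary} if the monodromy is not virtually solvable. When $U$ is a curve, Diarra \cite{Di} listed the complete non-elementary solutions by means of an orbifold Riemann--Hurwitz formula. The curves $C_t$ must be rational, and there are at most six non-apparent poles. Curves are the natural targets in rank two, by the theorem of Corlette and Simpson \cite{CS}. In higher rank one has to allow targets of any dimension, such as those that carry Lauricella systems or Gauss--Manin connections.

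The extremal case in Diarra's list shows what to expect. A general binary sextic can be written $A^3-B^2$, with $A$ quadratic and $B$ cubic. Pull back the hypergeometric equation with exponents $(\frac13,\frac12,\theta)$ by $A^3/(A^3-B^2)$. The singular points at the roots of $A$ and $B$ are apparent, and six poles in general position remain. The number six comes from the identity
$$-2+\tfrac12+\tfrac23+\tfrac56=0 .$$
With the product of $d$ such equations one gets $6d$ poles. One could hope to do much better with a target that is not a product, because numerical thresholds for pairs usually deteriorate quickly with the dimension.

We show that this does not happen. For a connection of any rank on a variety of dimension $d$, a complete non-elementary pull-back of genus $g$ with $n$ essential poles satisfies
\begin{equation}\label{intro1}
n+6g\le 6d .
\end{equation}
This is Theorem \ref{main}, which also bounds the dimension of incomplete solutions.

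The substitute for the Riemann--Hurwitz argument is a statement about the target alone. Write $U=X\setminus\sum D_i$, with $X$ smooth projective and $\sum D_i$ a simple normal crossing divisor. Let $m_i\le\infty$ be the order of the monodromy around $D_i$. Theorem \ref{psef} says that
\begin{equation}\label{intro2}
K_X+\sum_i\Big(1-\frac1{\min(m_i,6)}\Big)D_i\quad\text{is pseudo-effective,}
\end{equation}
unless $X$ has a rational fibration with virtually solvable monodromy on its positive-dimensional general fibres. For a big representation with semisimple Zariski closure, the orbifold with multiplicities $\min(m_i,7)$ is therefore of general type (Corollary \ref{seven}). Such a variety $U$ was known to be of log general type, by work of Zuo \cite{Zuo} for variations of Hodge structure and of Cadorel, Deng and Yamanoi \cite{CDY} in general. Combined with the results of Hacon, McKernan and Xu \cite{HMX}, this allows one to truncate the multiplicities at some unspecified number depending on $d$. The point of (\ref{intro2}) is that the optimal number for curves works in every dimension.

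In turn, (\ref{intro2}) follows from Theorem \ref{fano}, of which here is a special case. If $B$ is reduced, $(F,\frac56B)$ is klt and $-(K_F+\frac56B)$ is ample, then every complex linear representation of $\pi_1(F^{\rm reg}\setminus B)$ has virtually solvable image. The constant is the log canonical threshold of the cusp, so $B$ is nodal in codimension two in orbifold charts. The statement is thus a relative of Zariski's problem on nodal curves and of Nori's theorem \cite{No}. Nori's argument needs the normalized components of $B$ to have positive normal bundle, which may fail here. When it fails, adjunction has the right sign for an induction on the dimension.

The induction alternates between Fano varieties and klt singularities, as in \cite{Xu,Br,HMX}, and uses Braun's finiteness theorem \cite{Br}. Information passes from one dimension to the next through the energy of a harmonic map, viewed as a nef class. This use of the energy comes from work on the Shafarevich conjecture, see \cite{Ey}.

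Sections \ref{orb} and \ref{energy} set up the orbifold structure and the energy class. Section \ref{logfano} contains the induction and the proof of (\ref{intro2}). We prove (\ref{intro1}) in Section \ref{solutions}, and show in the last section that it is sharp.

\section{Orbifold structure underlying a flat connection}\label{orb}

All varieties are complex, and we use the terminology of \cite{KM}. A pair $(F,\Delta)$ is \emph{log Fano} if $F$ is projective, $\Delta$ is an effective $\Q$-divisor, the pair is klt and $-(K_F+\Delta)$ is ample.

\subsection{Truncated orbifold structure}
Let $U$ be a smooth connected quasi-projective variety of dimension $d\ge1$, and let $\rho:\pi_1(U)\to\GL_r(\C)$ be the monodromy of a flat connection. We shrink $U$ freely, since this does not change the image of $\rho$. A \emph{model} is a normal projective variety birational to $U$. A model $X$ is \emph{log smooth} if it is smooth and $\rho$ is defined outside a simple normal crossing divisor $D$.

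For a prime divisor $E$ on a model, let $\gamma_E$ be a small loop around $E$ and $m_E\le\infty$ the order of $\rho(\gamma_E)$. This number depends only on the valuation defined by $E$. We call $E$ \emph{heavy} if $m_E\ge7$. On any model $Y$ we put
$$\Delta^\rho_Y=\sum_{E\subset Y}\Big(1-\frac1{\min(m_E,6)}\Big)E .$$
The formation of $\Delta^\rho_Y$ commutes with push-forward by birational contractions. By generic transversality it also commutes with restriction to a general fibre of a morphism, and to a general complete intersection.

We say that $\rho$ is \emph{quasi-unipotent} if the eigenvalues of all the $\rho(\gamma_E)$ are roots of unity. Local fundamental groups at a normal crossing are abelian, so this can be checked on one log smooth model and is stable under pull-back. A linear group is \emph{virtually unipotent} if the identity component of its Zariski closure is unipotent. We apply this term, and the term virtually solvable, to a representation when it applies to its image.

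\subsection{Monodromy along a divisor}\label{along}
Let $S$ be a prime divisor on a model $Y$, and shrink $U$ so that $U\subset Y\setminus S$. Choose a dense open set $S^\circ\subset S$ near which $Y$ and $S$ are smooth and $Y\setminus U=S$. A punctured tubular neighbourhood of $S^\circ$ retracts onto an oriented circle bundle over $S^\circ$. Let $H_S$ be the image under $\rho$ of its fundamental group. The element $\rho(\gamma_S)$ is central in $H_S$. Taking Zariski closures, we get a linear representation
$$\rho_S:\pi_1(S^\circ)\longrightarrow \overline{H_S}\,\big/\,\overline{\langle\rho(\gamma_S)\rangle}.$$

Suppose that $\rho$ is quasi-unipotent. Then so is $\rho_S$: on a log smooth model with $S\subset D$, a loop in $S$ around $S\cap D_j$ lifts to $\gamma_{D_j}$. Moreover, a subgroup of $H_S$ is virtually unipotent as soon as its image in the quotient above is.

Finally, let $f:Y'\to Y$ be a morphism from a normal variety whose image meets $U$, and let $S'\subset Y'$ be a prime divisor whose generic point maps into $S^\circ$. Then $f$ sends a thin punctured tube around $S'^\circ$ into the one around $S^\circ$. Hence the group $H_{S'}$ of $f^*\rho$ is conjugate to a subgroup of $H_S$, whose image in the quotient is the monodromy group of $(f|_{S'})^*\rho_S$.

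\subsection{Orbifold charts in codimension two}\label{charts}
For the rest of this section $d\ge2$, the model $Y$ is $\Q$-factorial, and $B$ is a reduced divisor on $Y$ containing all the heavy divisors. We put $L=\sum_{E\not\subset B}(1-1/m_E)E$ and assume that
$$(Y,L+\tfrac56B)\ \text{ is klt.}$$
Let $\Sigma\subset Y$ be the intersection of $d-2$ general very ample divisors. The restricted pair on the surface $\Sigma$ is klt.

\begin{prop}\label{nodal}
Every point $y\in\Sigma$ has a chart $\pi:(\C^2,0)\to(\Sigma,y)$ which is a quotient by a finite group and satisfies $\pi^*(K_\Sigma+L)=K_{\C^2}$. The curve $\pi^{-1}(B)$ has normal crossings, and $\pi^*\rho$ extends to its complement. In particular, if $\rho$ is quasi-unipotent, its restriction to a small neighbourhood of $y$ in $\Sigma$ is virtually unipotent.
\end{prop}

\begin{proof}
The pair $(\Sigma,L|_\Sigma)$ is klt with coefficients of the form $1-1/m$. Its local index one cover is smooth or Du Val, and uniformizing this cover gives the chart. The map $\pi$ ramifies with index $m_E$ over each component $E$ of $L$, and over no other curve. So $\pi^*\rho$ has trivial monodromy around every curve not contained in $\pi^{-1}(B)$, and it extends as claimed.

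The pair $(\C^2,\frac56\pi^{-1}(B))$ is klt. A plane curve germ of multiplicity at least $3$ has log canonical threshold at most $\frac23$. A germ of type $A_k$ has threshold $\frac12+\frac1{k+1}$, which is at most $\frac56$ for $k\ge2$. Therefore $\pi^{-1}(B)$ is empty, smooth or nodal. The monodromy group of $\pi^*\rho$ is then generated by at most two commuting local monodromies, and it has finite index in the monodromy group near $y$.
\end{proof}

\subsection{Consequences}
Let $S$ be a component of $B$, with normalization $S^\nu$, and let $\Gamma\subset S^\nu$ be the preimage of $\Sigma$. It is a smooth connected complete curve in the smooth locus of $S^\nu$.

A point $x\in\Gamma$ is represented in a chart by a smooth branch of $\pi^{-1}(S)$. The stabilizer of this branch acts faithfully on it, because $\pi$ does not ramify along $S$. So the stabilizer is cyclic, say of order $e_x$, and the quotient of the branch is the germ $(\Gamma,x)$. In this way $\Gamma$ becomes an orbifold curve immersed in the orbifold surface $\Sigma$. Let $\nu\in\Q$ be the degree of its normal bundle. Put $\varepsilon_x=1$ if $\pi^{-1}(B)$ has a second branch in the chart, and $\varepsilon_x=0$ otherwise. Define
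$$\theta_x=1-\frac1{e_x}+\frac56\cdot\frac{\varepsilon_x}{e_x}.$$

\begin{prop}\label{adj}
\begin{enumerate}
\item We have
$$(K_{S^\nu}+\Delta^{\rho_S}_{S^\nu})\cdot\Gamma\le (K_Y+L+\tfrac56B)\cdot\Gamma+\frac\nu6 .$$
\item Put $\Delta'=L+\frac56(B-S)$. If $(Y,\Delta'+S)$ is plt, then $\mathrm{Diff}_S(\Delta')\ge\Delta_S^{\rho_S}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that the coefficient of $\Delta^{\rho_S}_{S^\nu}|_\Gamma$ at $x$ is at most $\theta_x$. If $\varepsilon_x=1$, then $\theta_x\ge\frac56$ and there is nothing to prove. If $\varepsilon_x=0$, the monodromy group in the chart is generated by $\rho(\gamma_S)$. The $e_x$-th power of a loop around $x$ lifts to the chart, so $\rho_S$ kills it. The coefficient is then at most $1-1/e_x$.

Adjunction for the immersed orbifold curve reads
$$\deg K_\Gamma+\sum_x\Big(1-\frac1{e_x}\Big)=(K_\Sigma+L)\cdot\Gamma+\nu,\qquad B\cdot\Gamma=\nu+\sum_x\frac{\varepsilon_x}{e_x}.$$
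Hence $\deg K_\Gamma+\sum\theta_x=(K_\Sigma+L+\frac56B)\cdot\Gamma+\nu/6$. Subtracting from both sides the degree on $\Gamma$ of the $d-2$ ample divisors gives (1).

In the plt case, $S$ is normal and $\pi^{-1}(S)$ has a single branch. The different on this branch has coefficient $\frac56\varepsilon_x$. Its crepant image under the quotient map of degree $e_x$ has coefficient $\theta_x$. The different commutes with general hyperplane sections, and $\Gamma$ meets every divisor of $S$. This gives (2).
\end{proof}

The next statement is the form of Nori's weak Lefschetz theorem \cite{No} that we need. Since we work on an orbifold, we give a proof. It uses the classical counting argument of Siegel.

\begin{prop}\label{nori}
If $\nu>0$, then $\rho(\gamma_S)$ has finitely many conjugates in the image of $\rho$.
\end{prop}

\begin{proof}
The map $\pi_1(\Sigma\cap U)\to\pi_1(U)$ is onto, so we may work on $\Sigma$. Let $\mathcal K$ be the field of meromorphic functions along the immersed curve $\Gamma$. An element of $\mathcal K$ is a compatible family of meromorphic germs in the charts, one for each $x\in\Gamma$, invariant under the stabilizer of the branch. This field contains $\C(\Sigma)$.

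Take $f_1,f_2,f_3\in\mathcal K$. Let $Z$ be a common polar divisor along $\Gamma$, and $\delta$ the degree of $\mathcal O(Z)|_\Gamma$. Polynomials of degree at most $k$ in the $f_i$ are sections of $\mathcal O(kZ)$. Filter these sections by their order of vanishing $j$ along $\Gamma$. The $j$-th graded piece embeds in the space of sections of an orbifold line bundle of degree $k\delta-j\nu$, so its dimension is at most $\max(0,k\delta-j\nu+1)$. The total dimension is $O(k^2)$, and the $f_i$ are algebraically dependent. Thus $\mathcal K$ is algebraic over $\C(\Sigma)$.

Let $(V,\nabla)$ be the algebraic connection with regular singularities on $\Sigma\cap U$ whose monodromy is $\rho$ \cite{Del}. In each chart, the loop around the chosen branch is central in the fundamental group of the complement of $\pi^{-1}(B)$. So transport along this loop is a single-valued horizontal endomorphism $R$ of $\pi^*V$. It is invariant under the stabilizer of the branch. By regularity, the entries of $R$ in a rational frame of $V$ belong to $\mathcal K$. They are therefore algebraic functions, and $R$ has finitely many analytic continuations. These are the conjugates of $\rho(\gamma_S)$.
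\end{proof}

\section{The energy class}\label{energy}

\subsection{Harmonic maps}
Let $X$ be smooth projective, $D$ a simple normal crossing divisor, and $U=X\setminus D$. We consider a quasi-unipotent representation $\tau$ of $\pi_1(U)$, acting on a complete CAT(0) space $\mathcal X$, in one of two situations:
\begin{itemize}
\item[(a)] $\tau$ is a semisimple representation in $\GL_s(\C)$, and $\mathcal X=\GL_s(\C)/\mathrm U(s)$;
\item[(b)] $\tau$ is Zariski dense in $G(k)$, where $G$ is connected semisimple and $k$ is a finite extension of $\Q_p$, and $\mathcal X$ is the Bruhat--Tits building.
\end{itemize}
A \emph{section} means a locally Lipschitz section of the flat bundle with fibre $\mathcal X$, that is, an equivariant map from the universal cover to $\mathcal X$. Its energy is taken in the sense of \cite{KS}. We recall the following known result.

\begin{theo}[\cite{JZ,Mo2,GS,BDDM}]\label{harm}
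There are a section $u$ and a continuous closed semipositive $(1,1)$-form $\omega$ on $U$ with the following properties.
\begin{enumerate}
\item On every holomorphic curve mapping to $U$, the section $u$ is harmonic and its energy density is $\omega$.
\item Near a point where $D=\{z_1\cdots z_l=0\}$, we have $\omega\le C\,dd^c\psi$ for some constant $C$, where $\psi=|z|^2-\sum_{i\le l}\log(-\log|z_i|)$.
\end{enumerate}
\end{theo}

Let us indicate how to read this form of the statement from the references. In case (a), $u$ is the tame purely imaginary pluriharmonic metric of \cite{JZ,Mo2}, and $\omega$ is a constant multiple of $i\,\mathrm{tr}(\theta\wedge\theta^*)$, where $\theta$ is the Higgs field. The local monodromies have eigenvalues of modulus one, so the residues of $\theta$ are nilpotent \cite{Si}. Property (2) is the basic estimate for tame nilpotent harmonic bundles \cite{Si,Mo1}.

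In case (b), $u$ is the pluriharmonic map with logarithmic energy growth of \cite{BDDM}. Outside a closed set of Hausdorff codimension at least two, it takes values locally in an apartment \cite{GS}. As $\beta$ runs over the roots, the closed forms $\alpha_\beta=\partial(\beta\circ u)$ extend to a multivalued logarithmic form on $(X,D)$ \cite{BDDM}. The form $\omega$ is a constant multiple of $i\sum\alpha_\beta\wedge\overline{\alpha_\beta}$. The formula for the energy holds directly on almost every disc, hence on all discs, because the energy of harmonic maps is continuous under uniform limits. The local monodromies have translation length zero, so $u$ has finite energy on discs transverse to $D$. Thus the coefficients of $dz_i/z_i$ in the $\alpha_\beta$ vanish on $z_i=0$. They are the roots of a monic polynomial with holomorphic coefficients, so they are $O(|z_i|^\epsilon)$ for some $\epsilon>0$. This gives (2).

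\subsection{Energy of a curve}
For a flat $\mathcal X$-bundle on a punctured compact Riemann surface $C^\circ$, let $\En(C^\circ)$ be the infimum of the energies of its sections. Each end of $C^\circ$ is conformally a half-cylinder, with coordinates $(t,\vartheta)\in[0,\infty)\times S^1$.

\begin{lemm}\label{neck}
Let $v_0,v_1$ be sections of finite energy of a flat $\mathcal X$-bundle on a half-cylinder. On $[\ell,2\ell]\times S^1$, let $v_1'(t,\vartheta)$ be either $v_1(t,\vartheta)$ or $v_1(3\ell-t,\vartheta)$. There are sections on this annulus, equal to $v_0$ at $t=\ell$ and to $v_1'$ at $t=2\ell$, whose energy tends to $0$ as $\ell\to\infty$.
\end{lemm}

\begin{proof}
By the Cauchy--Schwarz inequality, for $t\ge t_0$,
$$\int \mathrm{dist}^2\big(v_j(t,\vartheta),v_j(t_0,\vartheta)\big)\,d\vartheta\le (t-t_0)\int_{t\ge t_0}|dv_j|^2 .$$
Since $t_0$ can be taken large, the integral of $\mathrm{dist}^2(v_0,v_1')$ over the annulus is $o(\ell^2)$. Let $w$ be the point of the geodesic from $v_0$ to $v_1'$ with parameter $t/\ell-1$. Convexity of the distance gives
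$$|dw|^2\le3\big(|dv_0|^2+|dv_1'|^2+\ell^{-2}\mathrm{dist}^2(v_0,v_1')\big),$$
and the integral of each term over the annulus tends to $0$.
\end{proof}

\begin{lemm}\label{class}
There is a nef class $M_\tau\in N^1(X)_\R$ with the following property. Let $C\to X$ be a morphism from a smooth projective curve, sending a dense Zariski open set $C^\circ$ into $U$. Then $M_\tau\cdot C=\En(C^\circ)$. If $\tau$ is unbounded, then $M_\tau\ne0$.
\end{lemm}

\begin{proof}
By Theorem \ref{harm}(2), $\omega$ has locally finite mass on $X$. By the Skoda--El Mir theorem, its extension by zero is a closed positive current. Let $M_\tau$ be its numerical class. If $\varphi$ is a local potential, then $dd^c(C\psi-\varphi)\ge0$, so locally $\varphi\ge C\psi-C'$ outside $D$. Hence all Lelong numbers of $\varphi$ vanish, and $M_\tau$ is nef \cite{Dem}. The same bound shows that the pull-back of the current to $C$ has no mass at the punctures. So $M_\tau\cdot C=\int_{C^\circ}\omega$, which is the energy of $u$ on $C^\circ$.

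Let $v$ be any section of finite energy on $C^\circ$. By Lemma \ref{neck} we can make $v$ equal to $u$ far out in the ends, at an arbitrarily small cost in energy. A harmonic section with CAT(0) fibre minimizes the energy among its compactly supported modifications. So the energy of $u$ is $\En(C^\circ)$.

If $M_\tau=0$, then $u$ is constant on all curves. So $\tau$ fixes a point of $\mathcal X$ and is bounded.
\end{proof}

\begin{lemm}\label{unip}
If a flat $\mathcal X$-bundle on $C^\circ$ has unipotent monodromy group, then $\En(C^\circ)=0$.
\end{lemm}

\begin{proof}
In case (b), a finitely generated unipotent group is bounded, so it fixes a point of the building.

In case (a), give $C^\circ$ a conformal metric with cylindrical ends, and extend $t$ by zero to the rest of $C^\circ$. The flat vector bundle has a flat flag with trivial graded pieces. Choose a smooth splitting of the flag for which the connection is $d+N\,d\vartheta$ on each end, with $N$ constant. In the resulting frame $e_1,\dots,e_s$, the connection form is bounded and strictly upper triangular. Declare the $e_j$ orthogonal, with $|e_j|=(R+t)^j$ for a large constant $R$. This metric has energy density $O((R+t)^{-2})$, hence energy $O(1/R)$.
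\end{proof}

\subsection{Curves at infinity}
We return to a representation $\rho$ as in Section \ref{orb}.

\begin{prop}\label{M}
Suppose that $\rho$ is quasi-unipotent and not virtually unipotent. There are a smooth model $W$ and a nonzero nef class $M\in N^1(W)_\R$ with the following property.
\begin{itemize}
\item[$(*)$] Let $f:\Sigma\to W$ be a morphism from a smooth projective surface whose image meets $U$. If $\Gamma\subset\Sigma$ is an irreducible curve and the group $H_\Gamma$ of $f^*\rho$ is virtually unipotent, then $f^*M\cdot\Gamma=0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Choice of $\tau$.} The image of $\rho$ has a normal subgroup $\Lambda$ of finite index which is neat and has connected Zariski closure \cite[Theorem 6.11]{Ra}. Neat means that the eigenvalues of each element generate a torsion-free group. So the virtually unipotent subgroups of $\Lambda$ are unipotent. Let $U'\to U$ be the corresponding Galois cover, with group $Q$, and let $W'$ be a $Q$-equivariant log smooth compactification of $U'$.

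The closure of $\Lambda$ is not unipotent, so it maps onto $\C^*$ or onto a simple adjoint group $G$. In the first case the image of $\Lambda$ in $\C^*$ is infinite and finitely generated. Through it we get a nontrivial homomorphism $\tau:\Lambda\to\R_{>0}\subset\GL_1(\C)$. In the second case the image of $\Lambda$ in $G$ contains a non-unipotent element. By neatness, one of its eigenvalues is not a root of unity. By \cite[Lemma 4.1]{Ti}, a suitable finitely generated field of definition embeds in a local field in which this eigenvalue has absolute value different from $1$.

In both cases we obtain an unbounded representation $\tau$ of $\Lambda$, of type (a) or (b), which sends unipotent elements to unipotent elements. Let $M_\tau$ be its class on $W'$.

\emph{The class $M_\tau$ satisfies $(*)$ on $W'$.} Here $H_\Gamma\subset\Lambda$ is unipotent. After blowing up $\Sigma$, we may assume that $\Gamma$ is a component of a simple normal crossing divisor $D$ whose complement maps to $U'$. Choose a very ample divisor $H$ such that $H-\Gamma$ is very ample, and choose general curves $A\in|H-\Gamma|$ and $A'\in|H|$. Blow up the base points of the pencil spanned by $A+\Gamma$ and $A'$. We get a family of curves $C_\lambda$ whose fibre $C_0=A\cup\Gamma$ is nodal. The other components of the preimage of $D$ meet $C_0$ transversally at smooth points. A superscript $\circ$ will denote a curve deprived of these boundary points and of the nodes.

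Near a node we can write $\lambda=zw$. For $\lambda=e^{-3\ell}$, the corresponding neck of $C_\lambda$ is a cylinder of length $3\ell$. So $C^\circ_\lambda$ is the union of two pieces which overlap in the middle thirds of the necks. These pieces are identified with $A^\circ$ and $\Gamma^\circ$, truncated at depth $2\ell$ in the ends at the nodes. The identifications can be taken conformal in the necks and near the punctures, with dilatation tending to $1$ elsewhere.

On the first piece, the flat bundle is the one of $A^\circ$. The second piece lies in a punctured tube around $\Gamma^\circ$. It gives a flat bundle on $\Gamma^\circ$ which does not depend on $\ell$ and has monodromy in $\tau(H_\Gamma)$. By Lemma \ref{unip}, this bundle has a section $v$ of energy less than any given $\epsilon>0$. Join $u|_{A^\circ}$ to $v$ across the middle thirds by Lemma \ref{neck}. By Lemma \ref{class}, as $\ell\to\infty$,
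$$f^*M_\tau\cdot(A+\Gamma)=\En(C_\lambda^\circ)\le f^*M_\tau\cdot A+\epsilon+o(1).$$
Thus $f^*M_\tau\cdot\Gamma\le0$, and equality holds because $M_\tau$ is nef.

\emph{Descent to $U$.} The invariant class $\sum_{q\in Q}q^*M_\tau$ comes from a nonzero nef class on $W'/Q$. Let $M$ be its pull-back to a resolution $W$. Given $f$ and $\Gamma$ as in $(*)$, choose a generically finite cover $\Sigma'\to\Sigma$ with a lift $f':\Sigma'\to W'$, and a curve $\Gamma'\subset\Sigma'$ dominating $\Gamma$. For each map $q\circ f'$, the group $H_{\Gamma'}$ is conjugate to a subgroup of $H_\Gamma$. The previous step applies to each of these maps, and gives $f^*M\cdot\Gamma=0$.
\end{proof}

We call any nonzero nef class satisfying $(*)$ an \emph{energy class} for $\rho$. Its pull-back to a higher smooth model is again one, so we may enlarge $W$ at will.

\begin{coro}\label{zero}
Let $d\ge2$, let $M$ be an energy class on $W$, and let $\Gamma\subset W$ be an irreducible curve. Then $M\cdot\Gamma=0$ in each of the following cases:
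\begin{enumerate}
\item $\Gamma$ meets $U$, and $\rho$ is virtually unipotent on $\Gamma$;
\item $\Gamma$ lies in a prime divisor $S$ and meets $S^\circ$, and $\rho_S$ is virtually unipotent on $\Gamma$.
\end{enumerate}
\end{coro}

\begin{proof}
Choose an irreducible surface that contains $\Gamma$ and meets $U$. On a resolution of it, choose a curve $\Gamma'$ dominating $\Gamma$. The group $H_{\Gamma'}$ is virtually unipotent: this is clear in case (1), and follows from \S\ref{along} in case (2). Now apply $(*)$.
\end{proof}

\section{Flat connections on log Fano varieties}\label{logfano}

\subsection{The quasi-unipotent case}
We prove the following statement by induction on $d$.
\begin{itemize}
\item[$(P_d)$] Let $\rho$ be a quasi-unipotent representation on a variety of dimension at most $d$. If some model $F$ carries a log Fano pair $(F,\Delta)$ with $\Delta\ge\Delta_F^\rho$, then $\rho$ is virtually unipotent.
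\end{itemize}

For $d=1$ we have $F=\PP^1$ and $\deg\Delta_F^\rho<2$. So there are at most two poles, or three poles of orders $(2,2,m)$ with $m\le\infty$, or three poles of orders $(2,3,m)$ with $m\le5$. The image of $\rho$ is then finite, or one local monodromy generates a subgroup of index at most two. This proves $(P_1)$.

\begin{lemm}\label{mmp}
Let $X$ be a log smooth model for an arbitrary representation $\rho$. If $K_X+\Delta_X^\rho$ is not pseudo-effective, then some model has a fibration whose general fibre $\Phi$ is irreducible of positive dimension, with $(\Phi,\Delta_\Phi^{\rho|\Phi})$ log Fano.
\end{lemm}

\begin{proof}
The pair $(X,\Delta_X^\rho)$ is klt. By \cite[Corollary 1.3.3]{BCHM}, it has a minimal model program that ends with a Mori fibre space $Y\to T$. The boundary on $Y$ is $\Delta^\rho_Y$, and its restriction to a general fibre is $\Delta_\Phi^{\rho|\Phi}$.
\end{proof}

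Let $M$ be an energy class, represented by an $\R$-divisor. Let $Y$ be a $\Q$-factorial model, and enlarge $W$ so that there is a birational morphism $p:W\to Y$. Put $M_Y=p_*M$, and write
$$p^*M_Y=M+E_Y$$
with $E_Y$ exceptional. Since $M$ is nef, the negativity lemma \cite[Lemma 3.39]{KM} shows that $E_Y\ge0$, and that each fibre of $p$ is either contained in the support of $E_Y$ or disjoint from it. We say that $M$ \emph{descends} to $Y$ if $E_Y=0$. In that case $M_Y$ is nef and nonzero.

\begin{prop}\label{descent}
Let $d\ge2$ and assume $(P_{d-1})$. Let $\rho$ be quasi-unipotent, with an energy class $M$. Then $M$ descends to every $\Q$-factorial model $Y$ such that $(Y,\Delta_Y^\rho)$ is klt.
\end{prop}

\begin{proof}
We first show that, for every such $Y$, the image of $E_Y$ has codimension at least $3$. Write $\Delta_Y^\rho=L+\frac56B$, where $B$ is the sum of the heavy divisors, and take $\Sigma\subset Y$ as in \S\ref{charts}. Its preimage $\widetilde\Sigma\subset W$ is a resolution of $\Sigma$. Let $\Gamma\subset\widetilde\Sigma$ be a curve contracted to a point $y$. The group $H_\Gamma$ lies in the monodromy group near $y$, so it is virtually unipotent by Proposition \ref{nodal}. By $(*)$ we get $E_Y\cdot\Gamma=-M\cdot\Gamma=0$. The intersection form on the contracted curves is negative definite, so $E_Y|_{\widetilde\Sigma}=0$. This proves the claim.

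Suppose now that $E_Y\ne0$, and choose a closed point $y$ in its image. By \cite[Lemma 1]{Xu}, the klt pair $(Y,\Delta^\rho_Y)$ has a Koll\'ar component over $y$. This is a projective birational morphism $\mu:Y'\to Y$ with the following properties:
\begin{itemize}
\item $\mu$ is an isomorphism outside $y$, and $S=\mu^{-1}(y)$ is a prime $\Q$-Cartier divisor;
\item if $\Delta'$ is the strict transform of $\Delta_Y^\rho$, then $(Y',\Delta'+S)$ is plt;
\item both $-S$ and $-(K_{Y'}+\Delta'+S)$ are $\mu$-ample.
\end{itemize}
The model $Y'$ is $\Q$-factorial, and the pair $(S,\mathrm{Diff}_S(\Delta'))$ is log Fano. The pair $(Y',\Delta'+\frac56S)$ is klt, so Section \ref{orb} applies to $Y'$, with $S$ added to the strict transform of $B$. By Proposition \ref{adj}(2) and $(P_{d-1})$, the representation $\rho_S$ is virtually unipotent.

Enlarge $W$ so that it dominates $Y'$. The support of $E_Y$ contains the whole fibre over $y$, so $S$ has a coefficient $e>0$ in $E_Y$. We have $M_{Y'}=\mu^*M_Y-eS$. Since $\Delta_{Y'}^\rho\le\Delta'+\frac56S$, the first paragraph applies to $Y'$. Therefore a general complete intersection curve $\Gamma\subset S$ avoids the image of $E_{Y'}$. Its strict transform $\widetilde\Gamma\subset W$ satisfies
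$$M\cdot\widetilde\Gamma=M_{Y'}\cdot\Gamma=-e\,S\cdot\Gamma>0 .$$
This contradicts Corollary \ref{zero}(2).
\end{proof}

\begin{prop}\label{induction}
The statement $(P_d)$ holds for every $d$.
\end{prop}

\begin{proof}
Let $d\ge2$, assume $(P_{d-1})$, and suppose that $\rho$ and $(F,\Delta)$ contradict $(P_d)$. Replacing $\rho$ by its semisimplification can only decrease $\Delta_F^\rho$. So we may assume that the Zariski closure $G$ of its image is reductive. We may also assume that $F$ is $\Q$-factorial. Indeed, on a small $\Q$-factorialization $-(K+\Delta)$ is nef and big, and a small increase of $\Delta$ makes the pair log Fano.

Choose an energy class $M$ by Proposition \ref{M}. By Proposition \ref{descent} it descends to $F$. The cone of curves of $F$ is spanned by finitely many $(K_F+\Delta)$-negative extremal rays, so one of them, $R$, satisfies $M_F\cdot R>0$. Let $h:F\to T$ be its contraction.

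\emph{Step 1: $T$ is a point.} If $h$ is divisorial, then $M$ also descends to $T$. Then $M_F=h^*M_T$, which contradicts $M_F\cdot R>0$.

If $h$ is small, let $F^+$ be the flip \cite{BCHM}. For some $a>0$, the class $M_F+a(K_F+\Delta)$ comes from $T$. The same then holds for $M_{F^+}+a(K_{F^+}+\Delta^+)$, so $M_{F^+}$ is negative on the flipped curves. But $M$ descends to $F^+$, so $M_{F^+}$ is nef. This is a contradiction.

If $0<\dim T<d$, then $\rho$ is virtually unipotent on a general fibre by $(P_{d-1})$. Corollary \ref{zero}(1) gives $M_F\cdot R=0$, again a contradiction.

Hence $F$ has Picard number one. It follows that $M_F$ is ample and that $(F,\Delta_F^\rho)$ is log Fano.

\emph{Step 2: removing finite conjugacy classes.} Suppose that $\rho(\gamma_E)$ has finitely many conjugates, for some heavy divisor $E\subset F$. Then it centralizes $G^0$. Some power of it is unipotent and central in the reductive group $G^0$, hence trivial. A finite set of torsion elements that is stable under conjugation generates a finite group (Dicman's lemma). So all these elements $\rho(\gamma_E)$ lie in a finite normal subgroup $G_1$ of $G$.

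Replace $\rho$ by its composite with $G\to G/G_1$. This does not change which subgroups of $\pi_1(U)$ have virtually unipotent image, so $M$ is still an energy class. The divisor $\Delta^\rho_F$ can only decrease, and infinite conjugacy classes stay infinite. We may therefore assume that $\rho(\gamma_E)$ has infinitely many conjugates for every heavy divisor $E\subset F$.

\emph{Step 3: there is a heavy divisor.} Otherwise $\rho$ factors through the orbifold fundamental group
$$\pi_1(F^{\rm reg}\setminus\mathrm{Supp}\,\Delta_F^\rho)\big/\langle\!\langle\gamma_E^{m_E}\rangle\!\rangle .$$
For a log Fano pair with coefficients $1-1/m_E$, this group is finite by Braun's theorem \cite[Theorem 2]{Br}. This contradicts our assumption on $\rho$.

\emph{Step 4: adjunction.} Let $S\subset F$ be heavy, and write $\Delta_F^\rho=L+\frac56B$, with $B$ the sum of the heavy divisors. Take $\Gamma$ and $\nu$ as in Section \ref{orb}. By Step 2 and Proposition \ref{nori}, we have $\nu\le0$. Proposition \ref{adj}(1) gives
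$$(K_{S^\nu}+\Delta_{S^\nu}^{\rho_S})\cdot\Gamma\le(K_F+\Delta_F^\rho)\cdot\Gamma<0 .$$
Let $\widetilde S\to S^\nu$ be a log smooth model for $\rho_S$. The curve $\Gamma$ is a general member of a covering family, and it avoids the image of the exceptional locus. So $K_{\widetilde S}+\Delta_{\widetilde S}^{\rho_S}$ is not pseudo-effective.

By Lemma \ref{mmp} and $(P_{d-1})$, a general point of $S$ lies on a curve on which $\rho_S$ is virtually unipotent. By Corollary \ref{zero}(2), $M_F$ has degree zero on this curve. This contradicts the ampleness of $M_F$.
\end{proof}

\subsection{Arbitrary exponents}

\begin{theo}\label{fano}
Let $(F,\Delta)$ be a log Fano pair, and let $\rho$ be a complex linear representation of the fundamental group of a smooth dense Zariski open subset of $F$. Suppose that every prime divisor $E\subset F$ has coefficient at least $\min(1-1/m_E,\frac56)$ in $\Delta$. Then $\rho$ is virtually solvable. If $\rho$ is quasi-unipotent, it is virtually unipotent.
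\end{theo}

\begin{proof}
The hypothesis says that $\Delta\ge\Delta^\rho_F$, so the last assertion is Proposition \ref{induction}. Suppose that $\rho$ is not virtually solvable. Choose a torsion-free normal subgroup of finite index in its image, and let $U'\to U$ be the corresponding cover. Over a divisor $E\subset F$ with $m_E\le6$, this cover ramifies with index exactly $m_E$. Let $V\supset U'$ be a smooth open set of the normalization of $F$ in $U'$, obtained by adding the general points of the divisors over all such $E$. Then $\rho|_{U'}$ extends to $V$.

A virtually solvable subgroup of $\GL_r(\C)$ has a solvable subgroup whose index and derived length are bounded in terms of $r$. So the representations that are not virtually solvable form a Zariski open subset of $\mathrm{Hom}(\pi_1(V),\GL_r(\C))$, and this subset is not empty. By the theorem of Esnault and Kerz \cite{EK}, the representations with quasi-unipotent monodromy at infinity are Zariski dense in this variety. Choose one, $\rho'$, in our open subset.

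Let $\rho_1$ be the representation of $\pi_1(U)$ induced from $\rho'|_{U'}$. It is quasi-unipotent and not virtually solvable. It kills $\gamma_E^{m_E}$ whenever $m_E\le6$, so $\Delta_F^{\rho_1}\le\Delta_F^\rho\le\Delta$. This contradicts Proposition \ref{induction}.
\end{proof}

\subsection{Consequences}
Lemma \ref{mmp} and Theorem \ref{fano} together give the following.

\begin{theo}\label{psef}
Let $X$ be a smooth projective variety, $D=\sum D_i$ a simple normal crossing divisor, and $\rho:\pi_1(X\setminus D)\to\GL_r(\C)$ a representation with local orders $m_i\le\infty$. At least one of the following holds.
\begin{enumerate}
\item The divisor $K_X+\sum_i\big(1-\frac1{\min(m_i,6)}\big)D_i$ is pseudo-effective.
\item There is a dominant rational map $X\dashrightarrow Z$, with $\dim Z<\dim X$ and irreducible general fibres, such that $\rho$ is virtually solvable on a general fibre.
\end{enumerate}
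\end{theo}

Recall that $\rho$ is \emph{big} if it has infinite image on the normalization of every positive-dimensional subvariety through a very general point.

\begin{coro}\label{seven}
Suppose that $\rho$ is big and that the Zariski closure of its image has semisimple identity component. Then alternative (1) holds, and
$$K_X+\sum_i\Big(1-\frac1{\min(m_i,7)}\Big)D_i\quad\text{is big.}$$
In particular $K_X+\frac56D$ is pseudo-effective and $K_X+\frac67D$ is big.
\end{coro}

\begin{proof}
In alternative (2), the monodromy group of a general fibre is normal and virtually solvable, hence finite. This contradicts bigness, so (1) holds.

Put $\Delta_\infty=\sum(1-1/m_i)D_i$. Let $\pi:X'\to X$ be the normal finite cover defined by a torsion-free normal subgroup of finite index of the image, with connected Zariski closure. The representation extends to the smooth locus $V$ of the complement in $X'$ of the divisors with $m_i=\infty$. A smooth quasi-projective variety with a big Zariski dense representation in a semisimple group is of log general type \cite{CDY}. This applies to $V$, whose log canonical divisor pushes forward on $X'$ to $\pi^*(K_X+\Delta_\infty)$. So $K_X+\Delta_\infty$ is big. The divisor in the statement is at least $\frac67(K_X+\Delta_X^\rho)+\frac17(K_X+\Delta_\infty)$, and is therefore big.
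\end{proof}

\section{Non-elementary algebraic solutions in any rank}\label{solutions}

Let $\mathcal C\to T$ be a smooth projective family of connected curves of genus $g$ over a smooth irreducible variety. Let $\mathcal C^\circ$ be the complement of finitely many disjoint sections, and let $\phi:\mathcal C^\circ\to U$ be a morphism to a smooth variety of dimension $d$ that carries a flat connection with monodromy $\rho$. The pull-back is an isomonodromic family of connections on the fibres $C_t^\circ$. We write $\rho_t$ for its monodromy.

Let $\mathfrak s$ be the quotient by its radical of the Lie algebra of the Zariski closure of the image of $\rho_t$. The family is non-elementary exactly when $\mathfrak s\ne0$. We call a pole \emph{essential} if its local monodromy acts nontrivially on $\mathfrak s$. When the projective monodromy is Zariski dense in $\mathrm{PGL}_r$, these are the poles with non-scalar local monodromy. In rank two they are the non-apparent poles of \cite{Di}.

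Let $n$ be the number of essential poles. If $\mathfrak s\ne0$, then $2g-2+n>0$, and the essential poles define a map $T\to\mathcal M_{g,n}$. Let $N$ be the dimension of its image. The solution is complete when $N=3g-3+n$.

\begin{theo}\label{main}
Every non-elementary pull-back from a variety of dimension $d$ satisfies
$$N\le 2g-3+d+\frac{5n}6 .$$
If it is complete, then $n+6g\le6d$.
\end{theo}

\begin{proof}
\emph{Reduction of the target.} The image of $\rho_t$ is normal in the image of $\phi^*\rho$. So $\pi_1(\mathcal C^\circ)$ acts on $\mathfrak s$, and we call this representation $\sigma$. The Zariski closure of its image lies between $\mathrm{Inn}(\mathfrak s)$ and $\mathrm{Aut}(\mathfrak s)$. Such a group has no nontrivial virtually solvable normal subgroup. Indeed, this subgroup would meet $\mathrm{Inn}(\mathfrak s)$ trivially, so it would centralize $\mathrm{Inn}(\mathfrak s)$, whose centralizer is trivial.

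Consider the dominant rational maps $\chi:\mathcal C\dashrightarrow X$ with irreducible general fibres on which $\sigma$ is trivial. The Stein factorization of $\phi$ gives one with $\dim X\le d$. Choose one with $d'=\dim X$ minimal. Over suitable Zariski open sets $\chi$ is a topological fibration. So $\sigma=\chi^*\sigma_X$ for a representation $\sigma_X$ with the same image.

Take $X$ log smooth for $\sigma_X$, with boundary $D$, and put $\Delta=\Delta_X^{\sigma_X}$. In alternative (2) of Theorem \ref{psef}, the monodromy of a general fibre would be normal and virtually solvable, hence trivial. This would contradict the minimality of $d'$. So $K_X+\Delta$ is pseudo-effective, for every log smooth model $X$.

\emph{Choice of the model.} We shrink $T$ and replace it by \'etale covers as needed. We may then assume that $\chi$ is a morphism, and that $\chi^{-1}(D)$ is supported on a union $R$ of $n'$ disjoint sections. Exactly $n$ of them have nontrivial monodromy under $\sigma$. Each section induces a multiple of a divisorial valuation on $\C(X)$, with centre in $D$. After blowing up $X$ inside $D$, we may assume that each section dominates a component of $D$.

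Let $C$ be a general fibre. At each point of $R\cap C$, it meets a single component of $D$, with some multiplicity $k\ge1$. Let $m$ be the order of $\sigma_X$ around that component. The contribution of this point to $(D-\Delta)\cdot C$ is $k/\min(m,6)$. This is at least $\frac16$ at an essential pole. At any other point $m$ divides $k$, so the contribution is at least $1$. The images of the fibres cover $X$, so $(K_X+\Delta)\cdot C\ge0$. We obtain
\begin{equation}\label{lower}
(K_X+D)\cdot C\ge(n'-n)+\frac n6 .
\end{equation}

\emph{Counting parameters.} The map $\chi|_C$ is not constant, because $\sigma$ is nontrivial on $C$. Define a coherent sheaf $\mathcal N$ of rank $d'-1$ by
$$0\to T_C(-R)\to\chi^*T_X(-\log D)|_C\to\mathcal N\to0 .$$
The logarithmic differential of $\chi$ maps the sequence
$$0\to T_C(-R)\to T_{\mathcal C}(-\log R)|_C\to T_tT\otimes\mathcal O_C\to0$$
to the previous one. So the Kodaira--Spencer map $T_tT\to H^1(T_C(-R))$ factors through $H^0(\mathcal N)$, and $N\le h^0(\mathcal N)$.

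Since $\chi$ is dominant, $\mathcal N$ is generically generated by global sections. So there is an injection $\mathcal O_C^{d'-1}\to\mathcal N$ whose cokernel has finite length, equal to $\deg\mathcal N$. Hence
$$N\le d'-1+\deg\mathcal N=d'-1+(2g-2+n')-(K_X+D)\cdot C .$$
With (\ref{lower}) and $d'\le d$, this gives the first inequality. The second follows by putting $N=3g-3+n$.
\end{proof}

For $d=1$ we recover Diarra's conclusion that $g=0$ and $n\le6$.

\begin{rema}
The proof uses only that $\mathcal C$ has a rational fibration over a variety of dimension at most $d$, with virtually solvable monodromy on the general fibres. So the theorem also covers pull-backs from orbifolds, and their twists by connections with virtually solvable monodromy on the total space. In particular it applies to the Gauss--Manin connections of families of polarized varieties with finite automorphism groups that depend on $d$ moduli. Doran's elliptic fibrations \cite{Do} are the case $d=1$.
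\end{rema}

\section{Example: products of hypergeometric pull-backs}

Take the hypergeometric equation with exponents $(\frac13,\frac12,\theta)$ at $(0,1,\infty)$, with $\theta$ irrational. Let $\rho_0$ be its projective monodromy, viewed in the adjoint representation. It is Zariski dense in $\mathrm{PGL}_2$, with local orders $(3,2,\infty)$. On $X=(\PP^1)^d$, let $\rho$ be the exterior tensor product of $d$ copies of $\rho_0$. It is big and has semisimple closure.

Here $K_X+\Delta_X^\rho\equiv0$. So in Corollary \ref{seven}, neither $6$ nor $7$ can be lowered, in any dimension. If we replace the coefficient $\frac56$ by any smaller nonnegative rational number, the pair becomes log Fano. So the constant in Theorem \ref{fano} is optimal too.

Now choose integers $k_1,\dots,k_d\ge1$ and general binary forms $A_j$, $B_j$ of degrees $2k_j$, $3k_j$. Define $\phi:\PP^1\to X$ by
$$\phi=(\phi_1,\dots,\phi_d),\qquad \phi_j=\frac{A_j^3}{A_j^3-B_j^2}.$$
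The local monodromy of $\phi^*\rho$ is trivial at the roots of $A_j$ and $B_j$. At each of the $6k_j$ roots of $A_j^3-B_j^2$, it is a nontrivial element of the $j$-th factor. The projection of the monodromy group to each factor is Zariski dense, so the group is Zariski dense in $\mathrm{PGL}_2^d$. There are therefore $n=6\sum k_j$ essential poles.

The differential of $(A_j,B_j)\mapsto A_j^3-B_j^2$ is $(a,b)\mapsto3A_j^2a-2B_jb$. It is injective, because $A_j^2$ is prime to $B_j$ and has larger degree than $b$. So the roots of $A_j^3-B_j^2$ move in a family of dimension $5k_j+1$. Modulo automorphisms of $\PP^1$, we find
$$N=\sum_{j=1}^d(5k_j+1)-3=d-3+\frac{5n}6 .$$
Thus the first inequality of Theorem \ref{main} is attained in genus $0$, for every $d$ and every multiple $n\ge6d$ of $6$. When all $k_j=1$ we have $n=6d$ and $N=n-3$. This solution is complete, and it attains the second inequality.

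\end{document}
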